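\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[paper=a4paper,text={138mm,208mm},centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Four genus, signatures and duality]{The four genus of a link, Levine-Tristram signatures and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

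\begin{abstract}
We give a short proof of Powell's theorem that the Levine-Tristram signatures and the nullity of a link bound its locally flat 4-genus from below. The proof uses classical algebraic topology in an open subset of $S^4$. It needs no normal bundles, topological transversality or bordism theory, and it is independent of the work of Freedman and Quinn.

We also show that Powell's theorem on infection by a string link follows from its genus zero case, due to Cochran, Friedl and Teichner, applied to an unlink.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, manifolds carry orientations and links in $S^3$ are smooth, while surfaces in 4-manifolds are only assumed to be locally flat. For a link $L$ with components $L_1,\dots,L_m$, the \emph{4-genus} $g_4(L)$ is the least total genus of a family of disjoint, connected, properly embedded surfaces $\Sigma_1,\dots,\Sigma_m\subset D^4$ with $\partial\Sigma_i=L_i$. It is infinite when no such family exists.

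Our main purpose is to give an elementary proof of the lower bound for $g_4(L)$ established by Powell~\cite{Pow17}, which is Theorem~\ref{thm:signature} below. We also shorten the proof of the other theorem of that paper, Theorem~\ref{thm:infection}, which gives upper bounds. The two arguments are independent.

\subsection{Signatures and four genus}

Choose a connected Seifert surface $F$ for $L$. Let $V$ be a matrix for its Seifert form $V(a,b)=\lk(a^+,b)$, and put
\[B(t):=(1-t)V+(1-t^{-1})V^T.\]
For $z\in S^1$ the matrix $B(z)$ is hermitian. We write $\sigma(B(z))$ for its signature and $\nul B(z)$ for the dimension of its kernel.

\begin{definition}
The \emph{Levine-Tristram signature} $\sigma_L(z)$ is the mean of the two one-sided limits of $\sigma(B(w))$ as $w\in S^1$ tends to $z$.
\end{definition}

\begin{definition}
The \emph{nullity} of $L$ is $\beta(L):=\dim H_1(S^3\sm L;\Q(t))$, where each oriented meridian acts on the coefficients by $t$.
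\end{definition}

\begin{theorem}[{\cite[Theorem~1.4]{Pow17}}]\label{thm:signature}
Every $m$-component link $L$ satisfies
\[|\sigma_L(z)|+m-1-\beta(L)\leq 2g_4(L)\qquad\text{for all }z\in S^1.\]
\end{theorem}

Inequalities of this kind originate with Murasugi~\cite{Mur65} and Tristram~\cite{Tri69}. Kauffman and Taylor~\cite{KT76} treated locally flat surfaces at $z=-1$ by means of branched covers. Powell's proof builds two 4-manifolds bounded by the zero surgery on $L$, and compares them using topological bordism over $B\Z$ and the Witt group of $\Q(t)$. Conway, Nagel and Toffoli~\cite{CNT20} obtained a multivariable generalisation from bordism and Novikov-Wall additivity.

The shortest earlier proof that we know is that of Orevkov and Florens~\cite[Section~5]{OF24}; for knots see Taylor~\cite{Tay79} and Lewark-McCoy~\cite{LM19}. There one finds a 3-manifold in $D^4$ bounded by $F\cup\bigcup_i\Sigma_i$, and observes that the Seifert form vanishes on the classes that die in it. The brevity of that argument depends on quoting the existence of normal bundles and topological transversality in dimension four~\cite[Chapter~9]{FQ90}, which rest on Freedman's disc embedding theorem. The proofs in \cite{Pow17} and \cite{CNT20} also rely on this theory.

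The proof given here dispenses with it, and uses no bordism, additivity or index theorem in its place. We close up the surfaces in $S^4$ and work in the open complement. Duality shows that the intersection form of the infinite cyclic cover is $1-t$ times an invertible matrix. Suitably normalised, that matrix turns into its own negative as $t$ goes once round the circle, so its signature is zero. Since $B(t)$ is a matrix of intersection numbers in the same cover, the theorem follows by counting eigenvalues. The results we quote are Poincar\'e and Alexander duality, universal coefficients, the Leray spectral sequence of an open inclusion, and Seifert's presentation of the Alexander module.

Several ingredients are borrowed. The closest argument is Viro's~\cite[Section~5]{Vir09}. He works in the smooth category, exploits the twisted acyclicity of a circle, and uses the vanishing of the twisted signature of a closed surface complement, which he deduces from a null-bordism. The cycles in Section~\ref{sec:cycles} are the usual ones for a pushed-in Seifert surface; compare \cite{Ko89} and \cite[Lemma~5.4]{COT04}. Measuring the failure of duality by sheaves supported on the surface is an idea found in Cappell-Shaneson~\cite{CS91}. For earlier studies of intersection forms of infinite cyclic covers, see Kawauchi~\cite{Kaw86} and, for surface exteriors with group $\Z$, Conway-Powell~\cite{CP23}. Our contribution is the direct proof of Proposition~\ref{prop:closed} from the definition of local flatness.

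\subsection{String link infection and four genus}

An \emph{$r$-multi-disc} for $L$ is a disc in $S^3$ with $r$ marked open subdiscs, having disjoint closures, such that $L$ meets the disc transversely and only in the subdiscs. The boundaries $\eta_1,\dots,\eta_r$ of the subdiscs are the \emph{axes}. Deleting the subdiscs leaves a planar surface $E$, whose thickening $\HH=E\times I$ is the exterior of a trivial string link. Replace $\HH$ by the exterior $X_J$ of an $r$-component string link $J$, matching meridians and zero-framed longitudes. The result is again $S^3$, and $L$ becomes a link $S(L,J)$, the \emph{infection} of $L$ by $J$; see \cite[Section~2.2]{CFT09}.

\begin{theorem}[{\cite[Theorem~1.7]{Pow17}}]\label{thm:infection}
Suppose that $L$ bounds $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_m\subset D^4$, and that the axes of a multi-disc for $L$ bound immersed discs $\delta_1,\dots,\delta_r$ in $D^4\sm\Sigma$, in general position, with $c$ double points altogether. If all Milnor invariants of length at most $2c$ vanish for the closure of $J$, then the components of $S(L,J)$ bound disjoint surfaces in $D^4$ homeomorphic to $\Sigma_1,\dots,\Sigma_m$.
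\end{theorem}

The case in which every $\Sigma_i$ is a disc is due to Cochran, Friedl and Teichner~\cite[Theorem~1.5]{CFT09}. Powell imports their main technical lemma and reworks the rest of their proof for higher genus. We use only the statement of their theorem, and only for an unlink. As in their proof, we cut out a neighbourhood of the $\delta_k$ and replace it. This part of the paper is a reduction to the genus zero case, and it still depends on Freedman's theory.

\subsection{Organisation of the paper}

Section~\ref{sec:closed} bounds the intersection form of a closed surface complement, and Section~\ref{sec:cycles} finds $B(t)$ inside such a form. Section~\ref{sec:proof} combines these to prove Theorem~\ref{thm:signature}. Theorem~\ref{thm:infection} is proved in Section~\ref{sec:infection}.

\section{Closed surfaces and intersection forms}\label{sec:closed}

Let $\Gamma\subset S^4$ be a closed, connected, locally flat surface of genus $h$. Its complement $W:=S^4\sm\Gamma$ is open in $S^4$, and hence is a smooth manifold. Alexander duality gives $H_2(W;\R)\cong\R^{2h}$, and $H_1(W;\Z)\cong\Z$, generated by a meridian in any flat chart. Let $\wt W$ be the infinite cyclic cover, and let $t$ generate its deck group. Then
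\[H:=H_2(\wt W;\R)\]
is a module over the principal ideal domain $\Lambda:=\R[t,t^{-1}]$. It carries the intersection form
\[\lambda(x,y):=\sum_{k\in\Z}(x\cdot t^ky)\,t^k\in\Lambda,\]
which is $\Lambda$-linear in $x$ and hermitian for the involution $t\mapsto t^{-1}$. For a matrix $P$ over $\Lambda$, write $P^*(t):=P(t^{-1})^T$.

\begin{lemma}\label{lem:form}
The module $H$ and the form $\lambda$ have the following properties.
\begin{enumerate}[(i)]
\item\label{it:rank} $\dim_\R H/(1-t)H\leq 2h$.
\item\label{it:divisible} Every value of $\lambda$ is divisible by $1-t$.
\item\label{it:dual} For each $\Lambda$-linear map $\varphi\colon H\to\Lambda$ there is a class $y\in H$ with $\lambda(-,y)=(1-t)\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $W$ and use real simplicial chains. Milnor's exact sequence~\cite{Mil68}
\[0\to C_*(\wt W)\xrightarrow{1-t}C_*(\wt W)\to C_*(W)\to0\]
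embeds $H/(1-t)H$ in $H_2(W;\R)$, which proves (\ref{it:rank}). The value of $\lambda(x,y)$ at $t=1$ is the intersection number of the images of $x$ and $y$ in $S^4$. This is zero, which proves (\ref{it:divisible}).

For (\ref{it:dual}), let $\LL$ be the local system on $W$ with fibre $\Lambda$ whose cochain complex is $\Hom_\Lambda(C_*(\wt W),\Lambda)$. By universal coefficients over $\Lambda$, the map $\varphi$ is evaluation of some class in $H^2(W;\LL)$. The compactly supported cochains are those of the form $s\mapsto\sum_k u(t^{-k}s)t^k$, with $u$ a finitely supported real cochain on $\wt W$. So by Poincar\'e duality in $\wt W$, every class in $H^2_c(W;\LL)$ evaluates as $\lambda(-,y)$ for some $y$. It therefore suffices to show that $1-t$ annihilates the cokernel of $H^2_c(W;\LL)\to H^2(W;\LL)$.

We use the Leray spectral sequence of the inclusion $j\colon W\to S^4$,
\[H^p(S^4;R^qj_*\LL)\Longrightarrow H^{p+q}(W;\LL);\]
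see \cite[II.10, III.1 and IV.6]{Bre97} for the standard facts on sheaves involved. The stalk of $R^qj_*\LL$ at a point is the direct limit of $H^q(O\cap W;\LL)$ over its neighbourhoods $O$. At points of $W$ this vanishes for $q>0$. By local flatness, a point of $\Gamma$ has a basis of neighbourhoods $O$ such that $O\cap W$ deformation retracts to a meridian. The twisted cochain complex of this circle is $\Lambda\xrightarrow{1-t}\Lambda$. Hence the stalk at a point of $\Gamma$ is $\Lambda/(1-t)$ for $q=1$, and is zero for all other $q$.

It follows that $j_*\LL$ is the extension of $\LL$ by zero, so its cohomology is $H^*_c(W;\LL)$. It also follows that only the rows $q=0,1$ can be nonzero, so there is an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq:leray}
H^2_c(W;\LL)\to H^2(W;\LL)\to H^1(S^4;R^1j_*\LL).
\end{equation}
Multiplication by $1-t$ is zero on every stalk of $R^1j_*\LL$, and hence on the last term. This proves (\ref{it:dual}).
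\end{proof}

For a smooth surface, (\ref{eq:leray}) is just part of the exact sequence of the exterior relative to its boundary. The sheaves serve only to avoid a tubular neighbourhood. The rest of this section is linear algebra.

\begin{proposition}\label{prop:closed}
Let $x_1,\dots,x_n\in H$ and let $G(t):=\big(\lambda(x_i,x_j)\big)$. For every $z\in S^1\sm\{1\}$, the matrix $G(z)$ has at most $h$ positive eigenvalues and at most $h$ negative eigenvalues.
\end{proposition}

\begin{proof}
Write $H=\Lambda^k\oplus T$ with $k$ as large as possible; by Lemma~\ref{lem:form}~(\ref{it:rank}) any such splitting has $k\leq2h$. A nonzero homomorphism $T\to\Lambda$ would have free image and split off a further copy of $\Lambda$. Thus $\Hom_\Lambda(T,\Lambda)=0$, and so $T$ pairs trivially with all of $H$.

Let $A$ be the matrix of $\lambda$ on $\Lambda^k$. By (\ref{it:divisible}) we have $A=(1-t)M$ for a matrix $M$ over $\Lambda$. Applying (\ref{it:dual}) to the $k$ coordinate maps gives a matrix $M'$ over $\Lambda$ with $AM'=(1-t)\Id$. Hence $M$ is invertible over $\Lambda$.

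For $0\leq\theta\leq2\pi$, define
\[Q(\theta):=-ie^{i\theta/2}M(e^{i\theta}),\qquad\text{so that}\qquad A(e^{i\theta})=2\sin(\theta/2)\,Q(\theta).\]
Each $Q(\theta)$ is invertible. It is hermitian for $0<\theta<2\pi$, and therefore at the endpoints as well. Consequently its signature does not depend on $\theta$. But $Q(2\pi)=-Q(0)$, so this signature is zero. Thus for $z\neq1$ the matrix $A(z)$ has exactly $k/2\leq h$ eigenvalues of each sign.

Finally $G=PAP^*$, where the rows of $P$ are the $\Lambda^k$-coordinates of the $x_i$. A subspace on which $G(z)$ is positive (or negative) definite is mapped injectively by $P^*(z)$ to one on which $A(z)$ is positive (or negative) definite. So it has dimension at most $h$.
\end{proof}

\section{Construction of a closed surface and of cycles in its complement}\label{sec:cycles}

Let $\Sigma\subset D^4$ be a compact, properly embedded, locally flat surface with boundary $L$ and with no closed components. Decompose
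\[S^4=D\cup\big(S^3\times[0,4]\big)\cup D^4,\]
where $D$ is a second 4-ball attached at level $0$, and $D^4$ is attached at level $4$. Define
\[\Gamma:=\big(F\times\{1\}\big)\cup\big(L\times[1,4]\big)\cup\Sigma.\]
This surface is closed, connected and orientable. It is locally flat, since the corner at level $1$ can be straightened, and a boundary chart for $(D^4,\Sigma)$ extends as a product across level $4$. We use the notation of Section~\ref{sec:closed} for its complement. Let $n$ be the rank of $H_1(F;\Z)$.

\begin{lemma}\label{lem:cycles}
For suitable choices of the generator $t$ and of the orientation of $S^4$, there are classes $x_1,\dots,x_n\in H$ with $\big(\lambda(x_i,x_j)\big)=B(t)$.
\end{lemma}

\begin{proof}
Orient $S^4$ so that intersection numbers of 2-chains in $D$ are the linking numbers of their boundaries. Choose a bicollar $F\times[-3,3]\subset S^3$. For a curve $a$ in the interior of $F$, write $a^u:=a\times\{u\}\subset\partial D$ for its push-offs. Fix a lift of $D$ to $\wt W$, and let $c(a^u)$ be the cone on $a^u$ in that lift.

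For $2\leq s\leq3$, let $\gamma_s$ be the semicircle of radius $s$ about $(0,0)$ in the rectangle $[-3,3]\times[0,4]$, running from $(-s,0)$ to $(s,0)$. The annulus $a\times\gamma_s$ lies in $W$ and joins $a^{-s}$ to $a^s$. For $p\in a$, the half-disc enclosed by $\{p\}\times\gamma_s$ meets $\Gamma$ transversely in the single point $(p,0,1)$. So this arc, closed up in $D$, is a meridian, and we let $t$ be the corresponding deck transformation. A lift of the annulus then completes
\[t\,c(a^s)-c(a^{-s})\]
to a cycle in $\wt W$. Varying $s$ is a homotopy, so its class $x_a\in H$ does not depend on $s$.

To compute $\lambda(x_a,x_b)$, take $s=2$ for $a$ and $s=3$ for $b$. The annuli are disjoint, so only the cones contribute. Sliding $a^{\pm2}$ to $a$ in the bicollar shows that
\[\lk(a^{\pm2},b^{-3})=V(a,b)\qquad\text{and}\qquad\lk(a^{\pm2},b^{3})=V(b,a).\]
Therefore
\begin{align*}
\lambda(x_a,x_b)&=\lk(a^2,b^3)-t\lk(a^2,b^{-3})-t^{-1}\lk(a^{-2},b^3)+\lk(a^{-2},b^{-3})\\
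&=(1-t)V(a,b)+(1-t^{-1})V(b,a).
\end{align*}
Now let $a$ and $b$ run through curves representing the basis of $H_1(F;\Z)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:signature}}\label{sec:proof}

Let $\Sigma$ and $\Gamma$ be as in Section~\ref{sec:cycles}. Since $\chi(F)=1-n$, the genus $h$ of $\Gamma$ satisfies $2h=n+1-\chi(\Sigma)$. Let $z\in S^1\sm\{1\}$, and suppose that $B(z)$ has $b_+$ positive and $b_-$ negative eigenvalues. By Lemma~\ref{lem:cycles} and Proposition~\ref{prop:closed},
\[|\sigma(B(z))|+n-\nul B(z)=2\max(b_+,b_-)\leq2h,\]
that is,
\begin{equation}\label{eq:pointwise}
|\sigma(B(z))|-\nul B(z)\leq1-\chi(\Sigma).
\end{equation}

We may assume that $g_4(L)$ is finite, and choose $\Sigma$ to realise it, so that $\chi(\Sigma)=m-2g_4(L)$. The matrix $tV-V^T$ presents the first homology of the infinite cyclic cover of $S^3\sm L$~\cite[Theorem~6.5]{Lic97}. Since $B(t)=(t^{-1}-1)(tV-V^T)$, the rank of $B(t)$ over $\Q(t)$ is $n-\beta(L)$. Thus $\nul B(z)=\beta(L)$ for all but finitely many $z$, and for these $z$ the inequality (\ref{eq:pointwise}) reads
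\[|\sigma(B(z))|+m-1-\beta(L)\leq2g_4(L).\]
At every point of $S^1$, including $1$, the same bound therefore holds for both one-sided limits of the signature, and hence for their mean. This proves Theorem~\ref{thm:signature}.\qed

\section{Proof of the infection theorem}\label{sec:infection}

Assume the hypotheses of Theorem~\ref{thm:infection}. In this section, unlike the previous ones, we use normal bundles and general position freely~\cite[Chapter~9]{FQ90}. Regard $E$ as a disc with $r$ bands, and push each $\eta_k$ inwards so that it runs along the core of the $k$th band. Let $N\subset D^4\sm\Sigma$ be the union of a thin collar on $\HH$ with thin regular neighbourhoods of the $\delta_k$, so that $N\cap S^3=\HH$.

\begin{lemma}\label{lem:model}
There is a homeomorphism from $N$ to the exterior of the standard slice discs for a $c$-component unlink $U$, which takes $E\times I$ to the thickened planar surface of a multi-disc for $U$.
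\end{lemma}

\begin{proof}
The manifold $N$ is obtained from $\HH\times[0,1]$ by attaching a 2-handle along each $\eta_k$, and then plumbing once for each double point. Before the plumbings, the 2-handles cancel the 1-handles. At that stage we have a 4-ball in which the $\delta_k$ are standard discs, and $E$ lies in its boundary in standard position, except for full twists in the bands.

In a Kirby diagram, plumbing $\delta_i$ with $\delta_j$ pushes out a finger of the $i$th band to clasp the $j$th band, with the sign of the double point, and puts a dotted circle round the finger~\cite[Section~6.1]{GS99}. The dotted circles form an unlink $U$, and the diagram exhibits $N$ as the exterior of its standard slice discs.

Disjoint subdiscs of a disc can be moved to any position by an isotopy, so we may choose where to draw the clasps. Draw each self-clasp in its own small ball, with just two crossings. For $i\neq j$ we have $\lk(\eta_i,\eta_j)=0$, so the points of $\delta_i\cap\delta_j$ fall into pairs of opposite sign. Draw the two clasps of each pair next to each other, again in a ball of their own.

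Now disregard $U$. A self-clasp with two crossings ties no knot, and adjacent opposite clasps cancel. So $E$ is still in standard position in the 3-sphere of the diagram, up to full twists in the bands. The number of twists in the $k$th band is the linking number of $\eta_k$ with its parallel in $E$. This is the intersection number of 2-chains in $N$ bounded by the two curves. It can therefore be computed in the original 4-ball, where it is zero. Thus $E$ is standard, and extends to a multi-disc for $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infection}]
The discs $\delta_k$ lie in $N$. By Lemma~\ref{lem:model} we may apply the genus zero case~\cite[Theorem~1.5]{CFT09} to $U$, and conclude that $S(U,J)$ is slice. Let $N'$ be the exterior of a set of slice discs; if $c=0$ then $U$ is empty and $N'$ is a 4-ball. The boundaries of $N$ and $N'$ are the zero surgeries on $U$ and $S(U,J)$, so $\partial N'$ is obtained from $\partial N$ by replacing $\HH$ with $X_J$~\cite[Section~2.2]{CFT09}.

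Let $Y$ be the closure of $D^4\sm N$. Glue $N'$ in place of $N$, along the connected 3-manifold $Y\cap N$, to form
\[Z:=Y\cup N'.\]
Then $\partial Z=\overline{S^3\sm\HH}\cup X_J\cong S^3$. The surface $\Sigma\subset Y$ has not been touched, and its boundary in $\partial Z$ is $S(L,J)$. It remains to see that $Z$ is a 4-ball.

By general position in $D^4$, the group $\pi_1(Y)$ is normally generated by meridians of the $\delta_k$. These are freely homotopic in $Y$ to curves on $\partial\HH$ encircling the bands. Such curves lie in the 3-sphere $\partial Z$, so $\pi_1(Y)\to\pi_1(Z)$ is trivial. Similarly $\pi_1(N')$ is normally generated by meridians of $S(U,J)$. These lie in $Y$, so $\pi_1(N')\to\pi_1(Z)$ is trivial too. By the Seifert-van Kampen theorem, $Z$ is simply connected.

Both $N$ and $N'$ are exteriors of $c$ discs in a 4-ball, so they have the same Euler characteristic, and $\chi(Z)=\chi(D^4)=1$. By duality $H_3(Z;\Z)=0$ and $H_2(Z;\Z)$ is free, of rank $\chi(Z)-1=0$. Thus $Z$ is a compact contractible 4-manifold with boundary $S^3$, and so it is homeomorphic to $D^4$ by Freedman's theorem~\cite{Fre82}. By coning, the homeomorphism can be chosen to extend the given identification $\partial Z\cong S^3$. It carries $\Sigma$ to the required surfaces.
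\end{proof}

\end{document}
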